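\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}

\title[Positivstellens\"atze by completing squares]{Positivstellens\"atze for Cyclic Algebras and Matrices by Completing Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

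\begin{abstract}
A short proof is given of the theorem of Savchuk and Schm\"udgen that the positive elements of a cyclic $*$-algebra are exactly its non-commutative sums of squares. Both inclusions are derived from one identity, which rests only on the existence of orthogonal bases. No orderings, real closures, eigenvalues or splitting fields are used. The Positivstellens\"atze of the same authors for matrices over formally real fields and over Ore algebras of operators are also reproved by orthogonalization.
\end{abstract}

\maketitle

\section{Introduction}

By Artin's theorem, an element of a formally real field which is positive in all orderings is a sum of squares. For central simple algebras with involution, Procesi and Schacher \cite{ps} obtained a version in which the squares carry weights, and Klep and Unger \cite{ku} showed that the weights cannot be omitted. Savchuk and Schm\"udgen \cite{ss} proposed a new type of Positivstellensatz, in which the cone $\sum\cA^2$ of sums of hermitian squares is enlarged to a cone $\sum_{nc}\cA^2$ closed under products of commuting elements. For a cyclic algebra $\gA$ of degree $n$ whose involution is compatible with the grading, they proved that the cone $\gA_+$ of positive elements satisfies
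\begin{gather}\label{eq_main}
\gA_+=\sum\nolimits_{nc}\gA^2,\qquad\mbox{and}\qquad \gA_+=\sum\gA^2\ \mbox{ if }\ n=2.
\end{gather}

The aim of this note is an elementary proof of (\ref{eq_main}), which is Theorem 10 of \cite{ss}. That paper contains several Positivstellens\"atze, and we take this one as its main result. We also give short proofs of its companion for matrices over fields (Theorem 9 there) and of the passage of Artin's theorem from an Ore algebra of operators $\cA$ to $M_n(\cA)$ (Theorem 2 there). All three are proved under the original hypotheses. The other theorems of \cite{ss} are not treated.

Let us recall the earlier approaches. In \cite{ss} the algebra $\gA$ is embedded into the matrices over its maximal subfield $\bL$, equipped with a twisted involution. A Positivstellensatz is proved for these matrices. Then a conditional expectation onto $\gA$ is constructed and shown to preserve weighted squares, using the Galois invariance of the weights. The opposite inclusion is obtained from the Artin--Schreier theory, Sylvester's criterion and simultaneous diagonalization over real closures. For arbitrary central simple algebras, Astier and Unger \cite[Theorem 3.6]{au} later derived weighted representations from signatures of hermitian forms, Morita theory and Pfister's local-global principle. The most elementary related argument known to us is that of Hillar and Nie \cite{hn}. It treats symmetric matrices over a field, and it uses real closures to control the coefficients of the minimal polynomial.

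Our proof needs none of these tools. Write $\gA=\bL\oplus e\bL\oplus\dots\oplus e^{n-1}\bL$ and let $\gp$ be the projection onto $\bL$. For every $x\in\gA$ we have
\begin{gather}\label{eq_idea}
nx=\sum_{k,l=0}^{n-1}(e^{-k})^*\,\gp(e^{*k}xe^l)\,e^{-l},
\end{gather}
because the term with indices $k,l$ is the component of $x$ of degree $k-l$. Positivity of $x$ means that the matrix $(\gp(e^{*k}xe^l))$ over the field $\bL$ is positive. So completing squares in (\ref{eq_idea}) writes $x$ as a sum of $n$ weighted squares. The same identity, applied to the commutative algebra generated by a positive operator, provides a substitute for the square root of this operator, and that gives the opposite inclusion.

\begin{exam}
Let $n=2$ and $x=x^*=\alpha+y$, where $0\neq\alpha\in\bL$ and $y\in e\bL$. Completing the square in (\ref{eq_idea}) yields
$$
2x=(1+\alpha^{-1}y)^*\,\alpha\,(1+\alpha^{-1}y)+(e^{-1})^*\,d\,e^{-1},\qquad d=e^*(\alpha-y\alpha^{-1}y)e.
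$$
The weights are $\alpha=\gp(x)$ and $d=\gp(v^*xv)$, where $v=(1-\alpha^{-1}y)e$. They are positive when $x$ is.
\end{exam}

Some ingredients are borrowed. The expansion used in Proposition \ref{prop_id} and the element $c$ occurring there are the quasi-basis and the index of a conditional expectation, due to Pimsner and Popa \cite{pp} and Watatani \cite{wa}. For the reduced trace the corresponding tensor is the Goldman element, which is applied to hermitian forms in \cite{ga} and \cite{au2}. Representations of a positive matrix by commuting squares go back to \cite{ps}, and the division by an invertible sum of squares in (\ref{eq_root}) is the last step of \cite{hn}. The contribution of this note is to obtain both halves of (\ref{eq_main}) from the quasi-basis expansion alone.

The note is arranged as follows. Section \ref{sect_prelim} fixes the terminology. Section \ref{sect_id} contains the identity and its application to commuting operators. In Section \ref{sect_cyc} we deduce (\ref{eq_main}). Matrices over fields and over Ore algebras are the subject of Sections \ref{sect_field} and \ref{sect_ore}, which are not needed for (\ref{eq_main}).

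\section{Preliminaries}\label{sect_prelim}

All rings are unital and all fields have characteristic zero.

\begin{defn}
A \textit{quadratic module} in a $*$-ring $\cA$ is a set of self-adjoint elements which contains $1$ and is closed under addition and under the maps $x\mapsto z^*xz$, $z\in\cA$. It is a \textit{non-commutative preordering} if it also contains the product of any two of its elements which commute.
\end{defn}

These are the notions of \cite{ss}; closure under multiplication by sums of squares of self-adjoint central scalars is automatic. The smallest quadratic module is the set $\sum\cA^2$ of finite sums of squares $z^*z$. The smallest non-commutative preordering is denoted by $\sum_{nc}\cA^2$, and its elements are the \textit{non-commutative sums of squares}.

Throughout, $\bR$ is a formally real field, and $\bL$ is either $\bR$ with the trivial involution or $\bR(\sqrt{-1})$ with conjugation. The letter $P$ denotes a proper preordering of $\bR$. That is, $P$ contains all squares, is closed under sums and products, and $-1\notin P$. Then $l^*l\in P$ for $l\in\bL$, and $d^{-1}=d(d^{-1})^2\in P$ for $0\neq d\in P$. Since $-1\notin P$, it follows that
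\begin{gather}\label{eq_proper}
\mbox{a sum of elements of $P$ vanishes only if each term vanishes.}
\end{gather}

Let $\bF$ be a field with a possibly trivial involution. A \textit{hermitian form} on a right $\bF$-vector space $V$ is a map $h:V\times V\to\bF$ which is linear in the second variable and satisfies $h(v,u)=h(u,v)^*$. The next lemma is the classical completion of squares.

\begin{lemma}\label{lemma_diag}
A hermitian form $h$ on a space $V$ of finite dimension $m$ has an orthogonal basis $v_1,\dots,v_m$. If $f_1,\dots,f_m$ are the coordinate functionals of this basis, then
$$
h(u,v)=\sum_{j=1}^m f_j(u)^*\,h(v_j,v_j)\,f_j(v),\qquad u,v\in V.
$$
\end{lemma}
\begin{proof}
If $h=0$, any basis will do. Otherwise $h(u,v)=1$ for some $u,v$, so that $h(u+v,u+v)-h(u,u)-h(v,v)=2$. Hence $h(v_1,v_1)\neq0$ for some $v_1$. Then $V=v_1\bF\oplus v_1^\perp$ and induction applies.
\end{proof}

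\section{Weighted squares and commuting positive operators}\label{sect_id}

\subsection{} In this subsection $\cB$ is a $*$-ring which contains the field $\bF$ as a unital $*$-subring, not necessarily central, and $\gp:\cB\to\bF$ is a right $\bF$-linear map such that $\gp(b^*)=\gp(b)^*$. We suppose that $u_1,\dots,u_m$ is a basis of the right $\bF$-space $\cB$ with
$$
\gp(u_k^*u_l)=0\ \mbox{ for }k\neq l,\qquad \lambda_k:=\gp(u_k^*u_k)\neq0,
$$
and we put $c:=\sum_k u_k\lambda_k^{-1}u_k^*$.

\begin{prop}\label{prop_id}
For each $x=x^*\in\cB$ there are $v_j,w_j\in\cB$ such that
$$
xc=\sum_{j=1}^m w_j^*d_jw_j,\qquad\mbox{where }\ d_j=\gp(v_j^*xv_j).
$$
\end{prop}
\begin{proof}
Take $v_j$ and $f_j$ from Lemma \ref{lemma_diag} for the form $h(u,v)=\gp(u^*xv)$, and set $w_j=\sum_l f_j(u_l)\lambda_l^{-1}u_l^*$. By orthogonality, every $b\in\cB$ has the expansion $b=\sum_k u_k\lambda_k^{-1}\gp(u_k^*b)$. Applying this to $b=xu_l$ we get
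\begin{align*}
xc&=\sum_{k,l}u_k\lambda_k^{-1}\,\gp(u_k^*xu_l)\,\lambda_l^{-1}u_l^*\\
&=\sum_{j,k,l}u_k\lambda_k^{-1}f_j(u_k)^*\,d_j\,f_j(u_l)\lambda_l^{-1}u_l^*=\sum_j w_j^*d_jw_j.\qedhere
\end{align*}
\end{proof}

\subsection{} Now let $V\neq0$ be a finite-dimensional right $\bL$-space with a hermitian form $\langle\cdot,\cdot\rangle$ which is \textit{definite}, that is, $\langle v,v\rangle\in P\setminus\{0\}$ for $v\neq0$. By (\ref{eq_proper}), it suffices to check this on an orthogonal basis. Taking adjoints makes $\End_\bL(V)$ a $*$-algebra, in which a scalar $l$ is the operator $v\mapsto vl$. An operator $X$ is called \textit{positive} if $X=X^*$ and $\langle v,Xv\rangle\in P$ for all $v\in V$.

\begin{prop}\label{prop_comm}
The positive operators form a non-commutative preordering in $\End_\bL(V)$.
\end{prop}
\begin{proof}
Clearly they form a quadratic module which is closed under multiplication by $P$. Let $X$ and $Y$ be commuting positive operators. The algebra $\cB=\bR[X]$ is commutative and finite-dimensional over $\bR$, and its elements are self-adjoint and commute with $Y$. Fix a basis $(\xi_i)$ of $V$ and define $\gp:\cB\to\bR$ by $\gp(b)=\sum_i\langle\xi_i,b\xi_i\rangle$. For $0\neq b\in\cB$ we have
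$$
\gp(b^2)=\sum_i\langle b\xi_i,b\xi_i\rangle\in P\setminus\{0\},\qquad
\gp(bXb)=\sum_i\langle b\xi_i,Xb\xi_i\rangle\in P.
$$
By Lemma \ref{lemma_diag}, the form $\gp(uv)$ on $\cB$ has an orthogonal basis $(u_k)$. Proposition \ref{prop_id} with $\bF=\bR$ gives
$$
c=\sum_k\lambda_k^{-1}u_k^2,\qquad Xc=\sum_jd_jw_j^2,\qquad\mbox{where }\ \lambda_k^{-1},d_j\in P,\ w_j\in\cB.
$$
If $cv=0$, then $\sum_k\lambda_k^{-1}\langle u_kv,u_kv\rangle=0$. So $u_kv=0$ for all $k$ by (\ref{eq_proper}), and $v=0$ because $1$ lies in the span of the $u_k$. Thus $c$ is invertible, and
\begin{gather}\label{eq_root}
X=(Xc)\cdot c\cdot c^{-2}=\sum_{j,k}d_j\lambda_k^{-1}s_{jk}^2,\qquad s_{jk}:=w_ju_kc^{-1}.
\end{gather}
The operators $s_{jk}$ are self-adjoint and commute with $Y$. Therefore $XY=\sum_{j,k}d_j\lambda_k^{-1}s_{jk}Ys_{jk}$ is positive.
\end{proof}

\section{The Positivstellensatz for cyclic algebras}\label{sect_cyc}

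The assumptions in this section are those of \cite[Section 9]{ss}. Let $\bL/\bK$ be a cyclic Galois extension of degree $n$ whose group is generated by $\sigma$, and let
$$
\gA=\bigoplus_{k=0}^{n-1}e^k\bL,\qquad e^n=a\in\bK\setminus\{0\},\qquad le=e\sigma(l)\ \mbox{ for }l\in\bL,
$$
be a cyclic algebra, graded over $\mathbb{Z}/n$ by $\gA_k=e^k\bL$. We suppose that $\gA$ has an involution which extends that of $\bL$ and satisfies $\gA_k^*=\gA_{-k}$. Then the projection $\gp:\gA\to\gA_0=\bL$ is right $\bL$-linear and preserves the involution. The elements
$$
\lambda_k:=(e^k)^*e^k,\qquad k=0,\dots,n-1,
$$
are invertible, self-adjoint and of degree $0$, so they lie in $\bR\setminus\{0\}$. Let $P$ be the preordering of $\bR$ which they generate. It consists of the finite sums of elements
\begin{gather}\label{eq_P}
r^2\lambda_{k_1}\cdots\lambda_{k_s},\qquad r\in\bR,\quad s\geq0,\quad 1\leq k_1<\dots<k_s\leq n-1.
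\end{gather}
As in \cite{ss}, it is assumed that $-1\notin P$.

\begin{defn}
An element $x=x^*\in\gA$ is \textit{positive} if $\gp(v^*xv)\in P$ for all $v\in\gA$. We write $\gA_+$ for the set of positive elements.
\end{defn}

\begin{thm}\label{thm_cyc}
For $x=x^*\in\gA$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $x\in\gA_+$,
\item[\rm (ii)] $x=\sum_{j=1}^n w_j^*d_jw_j$ for some $w_j\in\gA$ and $d_j\in P$,
\item[\rm (iii)] $x\in\sum_{nc}\gA^2$.
\end{enumerate}
For $n=2$ they are also equivalent to $x\in\sum\gA^2$.
\end{thm}
\begin{proof}
Since $(e^k)^*e^l$ has degree $l-k$, the basis $u_k=e^k$, $k=0,\dots,n-1$, is orthogonal for the form $\langle u,v\rangle=\gp(u^*v)$, and $\langle u_k,u_k\rangle=\lambda_k$. In particular, this form is definite.

(i)$\Rightarrow$(ii): As $u_k$ is invertible, $u_k\lambda_k^{-1}u_k^*=u_k(u_k^*u_k)^{-1}u_k^*=1$. So Proposition \ref{prop_id} applies with $\bF=\bL$ and $c=n$. It remains to note that $1/n\in P$.

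(ii)$\Rightarrow$(iii): Each element (\ref{eq_P}) is a product of the commuting squares $r^*r$ and $(e^{k_i})^*e^{k_i}$. Hence $P\subseteq\sum_{nc}\gA^2$, and (iii) follows. If $n=2$, the elements (\ref{eq_P}) are $r^*r$ and $(er)^*(er)$, so (ii) even gives $x\in\sum\gA^2$.

(iii)$\Rightarrow$(i): Left multiplication is an injective ring homomorphism $\gA\to\End_\bL(\gA)$. It preserves the involution, because $\langle u,zv\rangle=\gp(u^*zv)=\langle z^*u,v\rangle$. By definition, $\gA_+$ is the preimage of the set of positive operators. So $\gA_+$ is a non-commutative preordering by Proposition \ref{prop_comm}, and it contains the smallest one.
\end{proof}

\noindent\textbf{Remarks.} 1. The proof uses only that the basis $(e^k)$ consists of invertible homogeneous elements. Hence it applies unchanged to crossed products $\bigoplus_{g\in G}e_g\bL$ with $(e_g\bL)^*=e_{g^{-1}}\bL$, an extension which is stated at the end of \cite[Section 9]{ss}.

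\smallskip
\noindent 2. Proposition \ref{prop_id} also applies to any central simple algebra with involution, of degree $n$ over its center $\bF$, with $\gp$ the reduced trace. Here $\gp(bc)=\sum_k\lambda_k^{-1}\gp(u_k^*bu_k)$ is the trace of left multiplication by $b$, which is $n\gp(b)$. So again $c=n$, and $nx=\sum_j\gp(v_j^*xv_j)\,w_j^*w_j$. This reduces the theorem of Procesi and Schacher, in the form stated in \cite[Section 2]{ku}, to the Artin--Schreier theory for the scalars $\gp(v_j^*xv_j)$.

\section{The Positivstellensatz for matrices over fields}\label{sect_field}

In this section $B=\diag(\lambda_0,\dots,\lambda_{n-1})$, where $\lambda_0=1$ and $\lambda_1,\dots,\lambda_{n-1}$ are arbitrary non-zero elements of $\bR$ generating a proper preordering $P$. The form $\langle u,v\rangle=u^*Bv$ on $\bL^n$ is definite, and the adjoint of $X\in M_n(\bL)$ is $X^\tau=B^{-1}X^*B$. Let $(M_n(\bL),\tau)_+$ be the set of positive operators for this form.

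\begin{thm}\label{thm_field}
We have $(M_n(\bL),\tau)_+=\sum_{nc}(M_n(\bL),\tau)^2$. For $n=2$ this set equals $\sum(M_n(\bL),\tau)^2$.
\end{thm}
\begin{proof}
Non-commutative sums of squares are positive by Proposition \ref{prop_comm}. Conversely, let $X$ be positive. By Lemma \ref{lemma_diag}, $\langle u,Xv\rangle=\sum_jf_j(u)^*d_jf_j(v)$ with $d_j\in P$. Index the matrix units $E_{kl}$ from $0$ to $n-1$ and define $W_jv=(f_j(v),0,\dots,0)^t$. Then
$$
X=\sum_jW_j^\tau(d_jE_{00})W_j.
$$
Each $d_j$ is a sum of elements (\ref{eq_P}), and $r^2\lambda_kE_{00}=(rE_{k0})^\tau(rE_{k0})$ for $r\in\bR$ and $k=0,\dots,n-1$. Thus $d_jE_{00}$ is a sum of products of commuting squares, and for $n=2$ it is a sum of squares.
\end{proof}

\section{Artin's theorem for matrices over Ore algebras}\label{sect_ore}

Throughout this section $\cA$ is an $O^*$-algebra, that is, a $*$-algebra of operators on a complex inner product space $\cV$ in which $a^*$ is adjoint to $a$. We suppose that $\cA$ has no zero divisors and that $\cA^\circ=\cA\setminus\{0\}$ satisfies the left Ore condition. By Ore's theorem (see e.g. \cite[\S10]{lam}), $\cA$ is then contained in a skew field $\cQ$ such that for every finite set $S\subseteq\cQ$ there is an $s\in\cA^\circ$ with $sS\subseteq\cA$.

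Let $\cA_+$ and $M_n(\cA)_+$ be the sets of elements which act as positive semidefinite operators on $\cV$ and $\cV^n$, respectively. Such elements are self-adjoint by polarization. We write $\cD_n(\cA)$ for the diagonal matrices and $\cL_n(\cA)$ for the lower triangular matrices with diagonal entries in $\cA^\circ$. (The condition $i\neq j$ in the definition of $\cL_n(\cA)$ in \cite{ss} is a misprint for $i<j$, as the proofs there show.)

The next theorem is proved in \cite{ss} by block matrix computations inside $\cA$, which extend the commutative procedure of \cite[Section 4]{s}. We use instead the Gram--Schmidt process over $\cQ$. This also shows that the diagonal denominator $D$ can be taken with equal entries.

\begin{thm}\label{thm_ore}
Suppose that for each $a\in\cA_+$ there is a $z\in\cA^\circ$ with $zaz^*\in\sum\cA^2$. Then for each $A\in M_n(\cA)_+$ there are $X_+,X_-\in\cL_n(\cA)$, $D_0\in\sum\cD_n(\cA)^2$ and $D=tI$ with $t\in\cA^\circ$ such that
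$$
X_+AX_+^*=D_0\qquad\mbox{and}\qquad DAD^*=X_-D_0X_-^*\in\sum M_n(\cA)^2.
$$
\end{thm}
\begin{proof}
For every row $x\in\cA^n$ we have $xAx^*\in\cA_+$. If $xAx^*=0$, then $Ax^*=0$ by the Cauchy--Schwarz inequality for the form $\langle A\,\cdot,\cdot\rangle$ on $\cV^n$.

We construct rows $x_1,\dots,x_n\in\cA^n$ such that the last non-zero entry of $x_k$ is the $k$-th one, $x_kAx_j^*=0$ for $j\neq k$, and $d_k:=x_kAx_k^*\in\sum\cA^2$. Given $x_1,\dots,x_{k-1}$, let $\eps_k$ be the $k$-th unit row and put
$$
y=\eps_k-\sum_{j<k,\ d_j\neq0}(\eps_kAx_j^*)\,d_j^{-1}x_j\in\cQ^n.
$$
The last non-zero entry of $y$ is a $1$ in position $k$. For $j<k$ we have $yAx_j^*=0$, by construction if $d_j\neq0$ and because $Ax_j^*=0$ if $d_j=0$. Choose $s\in\cA^\circ$ with $sy\in\cA^n$, and then $z\in\cA^\circ$ with $z(sy)A(sy)^*z^*\in\sum\cA^2$. Since $A=A^*$, the row $x_k=zsy$ has the required properties.

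Let $X_+\in\cL_n(\cA)$ be the matrix with rows $x_1,\dots,x_n$. Then $D_0:=X_+AX_+^*=\diag(d_1,\dots,d_n)$ lies in $\sum\cD_n(\cA)^2$. Over $\cQ$ the matrix $X_+$ has a lower triangular inverse with non-zero diagonal entries. Choose $t\in\cA^\circ$ such that $X_-:=tX_+^{-1}$ has entries in $\cA$. Then $X_-\in\cL_n(\cA)$ and $X_-X_+=tI=D$, so that $DAD^*=X_-D_0X_-^*\in\sum M_n(\cA)^2$.
\end{proof}

\begin{thebibliography}{AU2}

\bibitem[AU1]{au} V. Astier and T. Unger, \textit{Signatures of hermitian forms, positivity, and an answer to a question of Procesi and Schacher}, J. Algebra \textbf{508} (2018), 339--363; arXiv:1511.06330.

\bibitem[AU2]{au2} V. Astier and T. Unger, \textit{Pfister's local-global principle for Azumaya algebras with involution}, arXiv:2210.04851.

\bibitem[Ga]{ga} N. Garrel, \textit{Mixed Witt rings of algebras with involution}, arXiv:1903.07255.

\bibitem[HN]{hn} C. J. Hillar and J. Nie, \textit{An elementary and constructive solution to Hilbert's 17th problem for matrices}, Proc. Amer. Math. Soc. \textbf{136} (2008), 73--76.

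\bibitem[KU]{ku} I. Klep and T. Unger, \textit{The Procesi--Schacher conjecture and Hilbert's 17th problem for algebras with involution}, J. Algebra \textbf{324} (2010), 256--268.

\bibitem[La]{lam} T. Y. Lam, \textit{Lectures on Modules and Rings}, Graduate Texts in Mathematics 189, Springer, New York, 1999.

\bibitem[PP]{pp} M. Pimsner and S. Popa, \textit{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem[PS]{ps} C. Procesi and M. Schacher, \textit{A non-commutative real Nullstellensatz and Hilbert's 17th problem}, Ann. of Math. (2) \textbf{104} (1976), 395--406.

\bibitem[SS]{ss} Yu. Savchuk and K. Schm\"udgen, \textit{Positivstellens\"atze for algebras of matrices}, arXiv:1004.1529 (2010). Theorem and section numbers refer to this version.

\bibitem[Sch]{s} K. Schm\"udgen, \textit{Non-commutative real algebraic geometry -- some basic concepts and first ideas}, arXiv:0709.3170.

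\bibitem[Wa]{wa} Y. Watatani, \textit{Index for $C^*$-subalgebras}, Mem. Amer. Math. Soc. \textbf{83} (1990), no. 424.

\end{thebibliography}

\end{document}
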